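\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\OO{\mathcal O}
\def\MM{\mathcal M}
\def\cR{\mathcal R}
\def\Aut{\operatorname{Aut}}
\def\qed{{\hfill $\Box$}\medskip}
\def\pf{\noindent{\bf Proof:} }

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Complex Manifolds with the
\medskip\\
Automorphism Group of $\CC^n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation} \small \sl We show that $\CC^n$, $n\ge 2$, is determined by its automorphism group, regarded as an abstract group, both among complex manifolds of dimension $n$ and among Stein manifolds of all dimensions. We find all manifolds of dimension less than $3n$ with this automorphism group and show that the bound $3n$ is sharp.
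\end{quotation}

\setcounter{section}{-1}

\section{Introduction}

We study complex manifolds $M$ whose group $\Aut(M)$ of biholomorphic automorphisms is isomorphic to $\Aut(\CC^n)$, $n\ge 2$, as an abstract group. All manifolds are connected and second countable. The dimension of $M$ is not prescribed.

Our starting point is a theorem of Isaev and Kruzhilin \cite[Theorem 5.1]{IK}, which answered a question of Krantz: if $\dim M=n$, and $\Aut(M)$ and $\Aut(\CC^n)$ are isomorphic as {\it topological} groups, then $M$ is biholomorphic to $\CC^n$ (see also \cite{I} for the Stein case). They deduce it from a classification of $U_n$-actions, and both hypotheses are needed to apply that classification. The later characterizations of $\CC^k\times(\CC^*)^l$ in \cite{KS} and of $\CC^k\times B^l$ in \cite{BKS} retain both hypotheses. For polynomial automorphisms more is known. Extending a result of Kraft \cite{Kr}, Cantat, Regeta and Xie \cite{CRX} proved that affine space is determined by its abstract automorphism group among connected affine varieties of all dimensions. We obtain the holomorphic counterpart of their theorem by a different method, in which the place of $U_n$ is taken by the shears and overshears of \cite{AL}.

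In Section 1 we show that an abstract isomorphism is automatically continuous on certain groups of shears and overshears (Proposition \ref{cont}). The descriptive set theory is used in the manner of Kallman; the closest result we know is that of \cite{CK} on rings of holomorphic functions.

In Section 2 we attach to the resulting action on $M$ two polynomials with coefficients in $\OO(M)$. They describe the parts of the action that depend holomorphically and antiholomorphically on the shear. Their roots play the role of the finite configurations in the work of Chen and Mann \cite{CM} on homeomorphism groups.

In Section 3 we treat the case when one of the polynomials is constant, and show that $M$ then splits off a factor $\CC^n$. In Section 4 we treat the case when neither is constant. It leads to a manifold of dimension $3n$ that has the automorphism group of $\CC^n$ and has no factor $\CC$ at all (Example \ref{exotic}). In Section 5 we prove the main result.
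\medskip

\noindent {\bf THEOREM \ref{main}} {\sl Let $n\ge 2$, and let $M$ be a complex manifold that either has dimension less than $3n$ or is holomorphically convex. Then $\Aut(M)$ and $\Aut(\CC^n)$ are isomorphic as abstract groups if and only if $M$ is biholomorphic to $\CC^n\times Z$, where $\OO(Z)=\CC$ and $\Aut(Z)$ is trivial.

In particular, if the two groups are isomorphic and either $\dim M\le n$ or $M$ is Stein, then $M$ is biholomorphic to $\CC^n$.}
\medskip

Both bounds on the dimension are best possible, and ``Stein'' cannot be replaced by ``holomorphically separable'' (Remark \ref{sharp}). Finally, in Section 6 we show that every Stein manifold $\CC^n\times Y$ with $n\ge 2$ is determined among Stein manifolds, up to complex conjugation, by its abstract automorphism group (Theorem \ref{cyl}).

\section{Continuity on Shears}

In this section $n\ge 2$ and $Y$ is a Stein manifold, possibly a point. Let $\cR:=\OO(\CC\times Y)$, with variables $(w,y)$, and let $\cR^*$ be its group of units. For $f\in\cR$ and $u\in\cR^*$ we define automorphisms of $\CC^n\times Y$ by
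$$
s_f(z,y):=(z_1+f(z_2,y),z_2,\dots,z_n,y),\qquad
d_u(z,y):=(u(z_2,y)z_1,z_2,\dots,z_n,y).
$$

The automorphism group of a complex manifold is a Polish group in the compact-open topology. A {\it Souslin} set is a continuous image of a Polish space. Souslin subsets of Polish spaces are stable under continuous images, finite products, countable unions and countable intersections. We use the following fact \cite[Theorems 14.12 and 9.10]{Ke}:
\begin{quote}
$(*)$ {\sl A homomorphism of Polish groups whose graph is Souslin is continuous. In particular, a bijective homomorphism with closed graph is a homeomorphism.}
\end{quote}

\begin{proposition}\label{cont}\sl Let $\rho$ be an abstract isomorphism of $\Aut(\CC^n\times Y)$ onto a Polish group. Then the maps $f\mapsto\rho(s_f)$ and $u\mapsto\rho(d_u)$ are continuous with respect to locally uniform convergence.
\end{proposition}

\pf Let $\tau$ be the Polish group topology on $\Aut(\CC^n\times Y)$ obtained by means of $\rho$. The centralizer of any subset is $\tau$-closed. The centralizer of the translations and dilations in the variables $z_3,\dots,z_n$ is $\Aut(\CC^2\times Y)$. We claim that in the latter group each of the subgroups $\{s_f\}$ and $\{d_u\}$ is its own centralizer.

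Write $b=(z_2,y)$. An automorphism commuting with $s_c$ for all constants $c$ has the form $(z_1+h(b),\varphi(b))$. If it commutes with all $s_f$, then $f\circ\varphi=f$ for all $f$, and so $\varphi=\hbox{id}$. Likewise, an automorphism commuting with all $d_u$ has the form $(v(b)z_1,\varphi(b))$ with $u\circ\varphi=u$ for all $u$, and again $\varphi=\hbox{id}$. This proves the claim.

Hence both subgroups are $\tau$-closed, and $\tau$ induces Polish group topologies on $(\cR,+)$ and on $\cR^*$. Until Step 4 we use these topologies. The subgroup $\cR_0:=\OO(Y)$ of $\cR$ is closed, since it is the set of elements fixed by the translations in $w$. The maps
\begin{equation}
(u,f)\mapsto uf,\qquad f\mapsto f(2w,y),\qquad (f,h)\mapsto f(w+h(y),y)\label{ops}
\end{equation}
from $\cR^*\times\cR$, $\cR$ and $\cR\times\cR_0$ to $\cR$ are continuous. Indeed, they are given by conjugating $s_f$ by $d_u$, by a dilation in $z_2$, and by $\sigma s_{-h}\sigma$, respectively, where $\sigma$ interchanges $z_1$ and $z_2$.
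\smallskip

{\bf Step 1.} Every $f\in\cR$ can be written as
$$
f(w,y)=f(0,y)+g(2w,y)-g(w,y),\qquad g(w,y):=\sum_{j\ge 1}\bigl(f(2^{-j}w,y)-f(0,y)\bigr).
$$
Therefore the graph of the homomorphism $f\mapsto f(0,\cdot)$ is the image of $\cR\times\cR_0$ under the continuous map $(g,h)\mapsto\bigl(h+g(2w,y)-g(w,y),h\bigr)$. By $(*)$ this homomorphism is continuous. Together with (\ref{ops}) this shows that
\begin{equation}
\cR\times\cR_0\to\cR_0,\qquad (f,h)\mapsto f(h(y),y)\label{subst}
\end{equation}
is continuous. Taking $f=g(y)w$, we see that multiplication by a fixed $g\in\cR_0$ is continuous on $\cR_0$.
\smallskip

{\bf Step 2.} The units form a Souslin subset of $\cR$, namely the image of $u\mapsto u\cdot 1$. A holomorphic function that omits every value in $\QQ(i)$ is constant. Hence the set of constants
$$
\CC=\QQ(i)\cup\bigcap_{q\in\QQ(i)}(q+\cR^*)
$$
is Souslin. Fix $y_0\in Y$. Since $Y$ is Stein, the ideal of $y_0$ in $\cR_0$ has finitely many generators $g_1,\dots,g_l$. The homomorphism $\cR_0\to\cR_0$ that takes $h$ to the constant $h(y_0)$ has the Souslin graph
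$$
\Bigl\{\Bigl(c+\sum g_jh_j,\,c\Bigr):c\in\CC,\ h_j\in\cR_0\Bigr\},
$$
and so it is continuous. Its set of fixed points $\CC$ is therefore closed. By (\ref{subst}), the map $(f,c)\mapsto f(c,y_0)$ from $\cR\times\CC$ to $\CC$ is continuous.
\smallskip

{\bf Step 3.} We show that $\tau$ induces the usual topology on $\CC$. Suppose that $c_j\to 0$ in $\tau$, while $|c_j|\ge\epsilon>0$. For each fixed integer $m$ we have $mc_j\to 0$ in $\tau$. Hence there are indices $j_m$ such that $a_m:=mc_{j_m}\to 0$ in $\tau$. Since $|a_m|\ge m\epsilon$, there is an entire function $f(w)$ with $f(0)=0$ and $f(a_m)=1$ for all $m\ge 1$. This contradicts Step 2. Thus the identity map from $(\CC,\tau)$ to $\CC$ is continuous, and by $(*)$ it is a homeomorphism.
\smallskip

{\bf Step 4.} Evaluation at any point of $\CC\times Y$ is now continuous on $\cR$ both for $\tau$ and for locally uniform convergence. By (\ref{ops}) the same is true on $\cR^*$. On each of the two groups the identity map between these Polish group topologies therefore has closed graph, and is a homeomorphism by $(*)$. \qed

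\section{The Polynomials of an Action}

In Sections 2--4 we fix a complex manifold $M$ and an injective homomorphism $\rho:\Aut(\CC^n)\to\Aut(M)$, $n\ge 2$. We assume only that $\rho(s_f)$ and $\rho(d_u)$ depend continuously on $f\in\OO(\CC)$ and $u\in\OO(\CC)^*$. We call such a homomorphism {\it admissible} and write $gp$ for $\rho(g)(p)$. Conjugating by permutations of the coordinates, we see that $\rho$ is also continuous on diagonal matrices and on the translations $T_a(z):=z+a$.

A continuous homomorphism $\RR\to\Aut(M)$ is the flow of a holomorphic vector field, its {\it generator} (see \cite[Chapter V]{MZ}). Trajectories of vector fields are always taken in real time. A field $V$ is {\it complete} if its trajectories are defined for all time. It is {\it $\CC$-complete} if both $V$ and $iV$ are complete, that is, if it generates a holomorphic action of $\CC$.

Let $\Theta_f$ be the generator of $t\mapsto\rho(s_{tf})$. The fields $\Theta_f$ commute and depend $\RR$-linearly on $f$.

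\begin{lemma}\label{est}\sl Every point of $M$ has a coordinate neighborhood on which, for some constants $C,r>0$ and all $f$, we have $|\Theta_f|\le C\max_{|w|\le r}|f|$.
\end{lemma}

\pf Take coordinates near the point that range over the ball of radius 3. There are $r,\epsilon>0$ such that, if $\max_{|w|\le r}|f|\le\epsilon$, then $\rho(s_f)$ moves the points of the closed ball of radius 2 by at most $1/2$. For such $f$, for $0\le t\le 1$ and for $|p|<1$, the Cauchy estimates give $\|d\rho(s_{tf})(p)-\hbox{id}\|\le 1/2$. Since
$$
s_fp-p=\int_0^1 d\rho(s_{tf})(p)\,\Theta_f(p)\,dt,
$$
we obtain $|\Theta_f(p)|\le 1$. The lemma follows by homogeneity. \qed

Put $\bar f(w):=\overline{f(\bar w)}$ and
$$
X_f^+:=\tfrac12\bigl(\Theta_f-i\Theta_{if}\bigr),\qquad X_f^-:=\tfrac12\bigl(\Theta_{\bar f}+i\Theta_{i\bar f}\bigr).
$$
These fields depend $\CC$-linearly on $f$, and
\begin{equation}
\Theta_f=X^+_f+X^-_{\bar f}.\label{split}
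\end{equation}
For $j\ge 0$ let $\Xi_j$ be the generator of $t\mapsto\rho(d_{\exp(tw^j)})$. The relation $d_us_fd_u^{-1}=s_{uf}$ gives $\rho(d_u)_*\Theta_f=\Theta_{uf}$. By Lemma \ref{est} we can differentiate this along $u=\exp(tw^j)$. We obtain $[\Theta_f,\Xi_j]=\Theta_{w^jf}$, and hence
\begin{equation}
[X_f^\pm,\Xi_j]=X^\pm_{w^jf}.\label{br}
\end{equation}

For $p\in M$ let $J_p^\pm$ be the largest ideal of $\CC[w]$ contained in the kernel of the linear map $f\mapsto X_f^\pm(p)$.

\begin{proposition}\label{poly}\sl For each sign there is a monic polynomial $P^\pm(p,w)$ in $w$, of degree $k^\pm\ge 0$ and with coefficients in $\OO(M)$, such that $P^\pm(p,\cdot)$ belongs to $J^\pm_p$ for all $p\in M$ and generates $J^\pm_p$ for all $p$ in a dense open set.
\end{proposition}

\pf We omit the sign. Let $\MM$ be the field of meromorphic functions on $M$. By Cramer's rule, holomorphic sections of a vector bundle over $M$ are linearly independent over $\MM$ if and only if their values are independent outside a proper analytic subset. In particular, the holomorphic vector fields span a finite-dimensional space over $\MM$.

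For $Q=\sum q_jw^j\in\MM[w]$ set $X_Q:=\sum q_jX_{w^j}$ and $\Xi_Q:=\sum q_j\Xi_j$. The kernels $K$ of $Q\mapsto X_Q$ and $K'$ of $Q\mapsto\Xi_Q$ have finite codimension in $\MM[w]$. If $Q\in K$, then (\ref{br}) gives
$$
0=[X_Q,\Xi_j]=X_{w^jQ}-\sum_l(\Xi_jq_l)X_{w^l}.
$$
Therefore $X_{GQ}=\sum_l(\Xi_Gq_l)X_{w^l}$ for every $G\in\MM[w]$, and so $K'K\subset K$. Thus the subalgebra $\mathcal A:=\{G:GK\subset K\}$ has finite codimension in $\MM[w]$. Being infinite-dimensional, it cannot act faithfully on $\MM[w]/\mathcal A$. Hence $G\,\MM[w]\subset\mathcal A$ for some $G\ne 0$. If $0\ne Q\in K$, then $K$ contains the ideal generated by $GQ$.

Let $P$ be the monic generator of the largest ideal of $\MM[w]$ contained in $K$, and let $k$ be its degree. For $L$ large, the map $Q\mapsto(X_Q,X_{wQ},\dots,X_{w^LQ})$ is injective on polynomials of degree less than $k$. Hence the $k$ sections $(X_{w^l},\dots,X_{w^{l+L}})$, $0\le l<k$, of $(TM)^{\oplus(L+1)}$ are pointwise independent outside a proper analytic subset $E$. We enlarge $E$ to include the poles of the coefficients of $P$. For $p\notin E$ the ideal $J_p$ contains $P(p,\cdot)$ and contains no nonzero polynomial of smaller degree. It is therefore generated by $P(p,\cdot)$.

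It remains to show that the coefficients are holomorphic. Let $p\notin E$ lie in a neighborhood provided by Lemma \ref{est}, and write $P(p,w)=(w-a)P_1(w)$. The vectors $v_j:=X_{w^jP_1}(p)$ satisfy $v_{j+1}=av_j$, and $v_0\ne 0$ because $P_1\notin J_p$. By the lemma $|v_j|=O(r^j)$, so $|a|\le r$. Thus the coefficients of $P$ are locally bounded near $E$, and hence holomorphic on $M$. By continuity, $P(p,\cdot)\in J_p$ for all $p$. \qed

Let $g(z)=(\lambda_1z_1+a_1,\dots,\lambda_nz_n+a_n)$ with all $\lambda_j\ne 0$, and put $\alpha(w):=\lambda_2w+a_2$. Then $gs_fg^{-1}=s_{\lambda_1f\circ\alpha^{-1}}$, so that
$$
\rho(g)_*X_f^+=\lambda_1X^+_{f\circ\alpha^{-1}},\qquad \rho(g)_*X_f^-=\bar\lambda_1X^-_{f\circ\bar\alpha^{-1}}.
$$
Comparing the ideals at $p$ and $gp$ for $p$ in a dense open set, we find that everywhere on $M$
\begin{equation}
P^+(gp,\alpha(w))=\lambda_2^{k^+}P^+(p,w),\qquad P^-(gp,\bar\alpha(w))=\bar\lambda_2^{k^-}P^-(p,w).\label{equiv}
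\end{equation}
Since $\rho(s_f)$ preserves all the fields $X^\pm_h$, we obtain in the same way
\begin{equation}
P^\pm(s_fp,w)=P^\pm(p,w).\label{inv}
\end{equation}

Put $A_1^\pm:=X_1^\pm$, and let $A_j^\pm$ be the image of $A_1^\pm$ under the action of the transposition of $z_1$ and $z_j$. The $2n$ fields $A_j^\pm$ commute, and the generator of $t\mapsto\rho(T_{ta})$ is
\begin{equation}
\sum_j\bigl(a_jA_j^++\bar a_jA_j^-\bigr).\label{gen}
\end{equation}
If $k^\pm=0$, then $A_j^\pm=0$ for all $j$. As $\rho$ is injective, this cannot happen for both signs.

Suppose that $k^\pm>0$. Let $\beta_2^\pm(p)$ be the arithmetic mean of the roots of $P^\pm(p,\cdot)$, which is holomorphic in $p$. Put $\beta_j^\pm(p):=\beta_2^\pm(\sigma_jp)$, where $\sigma_j$ interchanges $z_2$ and $z_j$. By (\ref{equiv}), the maps $\beta^\pm:M\to\CC^n$ with these components satisfy
\begin{equation}
\beta^+(T_ap)=\beta^+(p)+a,\qquad \beta^-(T_ap)=\beta^-(p)+\bar a,\label{bary}
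\end{equation}
whenever they are defined. Differentiating and using (\ref{gen}), we obtain
\begin{equation}
A_j^\pm\beta_l^\pm=\delta_{jl},\qquad A_j^\mp\beta_l^\pm=0.\label{dual}
\end{equation}

\begin{definition}\sl An admissible homomorphism is pure if one of $k^+$, $k^-$ is zero, and mixed otherwise.
\end{definition}

\section{The Pure Case}

We need two elementary facts about products.

\begin{lemma}\label{prod}\sl Let $V_1,\dots,V_m$ be commuting $\CC$-complete fields on $M$, and let $\beta:M\to\CC^m$ be a holomorphic map with $V_j\beta_l=\delta_{jl}$. Then $Z:=\beta^{-1}(0)$ is a connected closed submanifold, and there is a biholomorphic map of $M$ onto $\CC^m\times Z$ that takes $V_j$ to $\partial/\partial z_j$.
\end{lemma}

\pf The map $\beta$ is a submersion. The fields generate a holomorphic action $\psi$ of $\CC^m$ with $\beta(\psi_zp)=\beta(p)+z$. The maps $(z,q)\mapsto\psi_zq$ and $p\mapsto(\beta(p),\psi_{-\beta(p)}p)$ are inverse to each other. Since $M$ is connected, so is $Z$. \qed

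\begin{lemma}\label{cent}\sl Let $L\subset\CC^m$ be a real subspace with $L+iL=\CC^m$. An automorphism of $\CC^m\times Z$ commutes with $T_a$ for all $a\in L$ if and only if it has the form
$$
(z,y)\mapsto(z+h(y),\varphi(y)),\qquad h\in\OO(Z)^m,\quad\varphi\in\Aut(Z).
$$
\end{lemma}

\pf Both sides of the identity $gT_a(z,y)=T_ag(z,y)$ are holomorphic in $a$. If it holds on $L$, then it holds on $\CC^m$, and $g$ has the stated form. The converse is clear. \qed

\begin{proposition}\label{pure}\sl If $\rho$ is pure, then $M$ is biholomorphic to a product $\CC^n\times Z$ in such a way that either $\rho(T_a)=T_a$ for all $a$, or $\rho(T_a)=T_{\bar a}$ for all $a$.
\end{proposition}

\pf If $k^-=0$, then by (\ref{gen}) the fields $A_j^+$ are $\CC$-complete. In view of (\ref{dual}), Lemma \ref{prod} applies to them and to $\beta^+$. If $k^+=0$, we use $A_j^-$ and $\beta^-$. \qed

\section{The Mixed Case}

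We begin by showing that an isomorphism can be mixed.

\begin{example}\label{exotic}\rm Let $\widetilde M$ be the complement in $\CC^{3n}=\{(a,b,c):a,b,c\in\CC^n\}$ of the three real subspaces
$$
\Delta:=\{a=b\},\qquad L_1:=\{a=\bar c\},\qquad L_2:=\{b=\bar c\}.
$$
The involution $\iota(a,b,c):=(b,a,c)$ acts freely on $\widetilde M$. The quotient $M_n:=\widetilde M/\iota$ is a complex manifold of dimension $3n$, and the $\iota$-invariant polynomials separate its points. The group $\Aut(\CC^n)$ acts holomorphically on $\widetilde M$ and on $M_n$ by
\begin{equation}
g(a,b,c):=(g(a),g(b),\bar g(c)),\qquad \bar g(c):=\overline{g(\bar c)}.\label{act}
\end{equation}

We claim that every automorphism of $M_n$ arises in this way. The removed subspaces have real codimension $2n\ge 4$. Hence $\widetilde M$ is simply connected, and every automorphism of $M_n$ lifts to an automorphism $F=(F_a,F_b,F_c)$ of $\widetilde M$. Holomorphic functions on $\CC^N$ extend across closed sets of zero $(2N-2)$-dimensional Hausdorff measure \cite{S}. Applying this to $F$ and $F^{-1}$, we extend $F$ to an automorphism of $\CC^{3n}$ that preserves $\Delta\cup L_1\cup L_2$. Being real-analytic, $F$ permutes the three subspaces. Only $\Delta$ is complex, so after composing with $\iota$, if necessary, we have $F(L_j)=L_j$ for $j=1,2$.

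The differential of $F$ at a point of $L_1$ preserves $L_1\cap iL_1=\{a=c=0\}$. Thus $\partial F_a/\partial b$ and $\partial F_c/\partial b$ vanish on $L_1$. Since $L_1+iL_1=\CC^{3n}$, they vanish identically. In the same way $F_b$ and $F_c$ do not depend on $a$. Hence $F_c$ depends only on $c$. The same holds for $F^{-1}$, so $F_c=\bar g(c)$ with $g\in\Aut(\CC^n)$. On $L_1$ we have $F_a=\overline{F_c}=g(a)$, and therefore $F_a=g(a)$ everywhere. Similarly $F_b=g(b)$, which proves the claim.

If $g\ne\hbox{id}$ fixes the class of $(a,b,c)$, then $\bar g(c)=c$ and $g(a)\in\{a,b\}$. So its fixed points in $M_n$ form a set of complex codimension at least 2. In particular, (\ref{act}) defines an isomorphism $\Aut(\CC^n)\to\Aut(M_n)$. It is continuous, and hence a homeomorphism by $(*)$. Moreover, $M_n$ is not biholomorphic to any product $\CC\times Z$, because the automorphism $(z,y)\mapsto(-z,y)$ of such a product fixes a hypersurface.
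\end{example}

In the rest of this section $\rho$ is an arbitrary mixed admissible homomorphism. By (\ref{dual}) the map $(\beta^+,\beta^-):M\to\CC^{2n}$ is a submersion, so $\dim M\ge 2n$. Let $M^\circ$ be the set of points $p$ such that no root of $P^+(p,\cdot)$ is the complex conjugate of a root of $P^-(p,\cdot)$.

\begin{lemma}\label{compl}\sl The set $M^\circ$ is open, and its complement has measure zero. For $p\in M^\circ$ and $c^+,c^-\in\CC$, the trajectory of $c^+A_1^++c^-A_1^-$ through $p$ is defined for all time and stays in $M^\circ$.
\end{lemma}

\pf The complement of $M^\circ$ is the zero set of a resultant, which is a real-analytic function on $M$. Differentiating (\ref{equiv}) along translations, we obtain $A_2^+P^+=-\partial P^+/\partial w$ and $A_2^+P^-=0$. Hence the local flow of $A_2^+$ translates the roots of $P^+$ and fixes those of $P^-$. The resultant therefore does not vanish identically, which proves the first assertion.

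Let $p\in M^\circ$. By the Chinese remainder theorem there is a polynomial $f$ such that
$$
f\equiv c^+ \mod P^+(p,\cdot),\qquad \bar f\equiv c^-\mod P^-(p,\cdot).
$$
By (\ref{inv}), both polynomials $P^\pm$ are constant along the curve $t\mapsto s_{tf}p$, $t\in\RR$. This curve thus lies in $M^\circ$. By (\ref{split}) and Proposition \ref{poly} we have $\Theta_f=c^+A_1^++c^-A_1^-$ at each of its points, so it is the required trajectory. \qed

The next proof uses a Hartogs-type argument, familiar from the study of complete fields on Stein manifolds (cf.\ \cite{Fc}).

\begin{proposition}\label{convex}\sl If $\rho$ is mixed and $M$ is holomorphically convex, then $M$ is biholomorphic to a product $\CC^{2n}\times Z$ in such a way that $\rho(T_a)=T_{(a,\bar a)}$ for all $a\in\CC^n$.
\end{proposition}

\pf Let $V$ be $A_1^+$ or $A_1^-$. By Lemma \ref{compl}, $V$ is $\CC$-complete on $M^\circ$. For $F\in\OO(M)$ consider the Taylor series of $F$ along the local complex flow of $V$,
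\begin{equation}
\sum_{j\ge 0}\frac{V^jF(p)}{j!}\,t^j.\label{ser}
\end{equation}
The plurisubharmonic functions $u_j:=j^{-1}\log|V^jF/j!|$, $j\ge 1$, are locally uniformly bounded above on $M$, by the Cauchy estimates for the local flow. They tend to $-\infty$ on $M^\circ$, and hence almost everywhere. The sub-mean value inequality and Fatou's lemma show that $u_j(p)\to-\infty$ for every $p\in M$. Thus (\ref{ser}) is always an entire function of $t$.

Let $\gamma$ be a trajectory of $V$ or $iV$ defined on a bounded interval. For every $F\in\OO(M)$ the real-analytic function $F\circ\gamma$ is the restriction of an entire function, and is therefore bounded. As $M$ is holomorphically convex, $\gamma$ stays in a compact set and can be prolonged. Hence $A_1^\pm$ are $\CC$-complete on $M$, and so are their images $A_j^\pm$. We now apply Lemma \ref{prod} to these $2n$ fields and the map $(\beta^+,\beta^-)$, and use (\ref{gen}). \qed

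\begin{proposition}\label{low}\sl If $\rho$ is mixed and $\dim M<3n$, then there is an automorphism $\Phi$ of $M$ that commutes with $\rho(T_a)$ whenever $\operatorname{Re}a_2=0$, and is not itself of the form $\rho(T_a)$, $a\in\CC^n$.
\end{proposition}

\pf We first show that
\begin{equation}
P^\pm(p,w)=(w-\beta_2^\pm(p))^{k^\pm}.\label{power}
\end{equation}
Suppose that this fails for one of the signs. Then for some $m>0$ the coefficient $c(p)$ of $w^{k^\pm-m}$ in $P^\pm(p,w+\beta_2^\pm(p))$ is not identically zero. Put $c_l(p):=c(\sigma_lp)$ for $l=1,\dots,n$. By (\ref{equiv}), $c_l$ is invariant under translations, and it is multiplied by $\lambda_l^m$ under the action of a diagonal matrix with positive entries $\lambda_1,\dots,\lambda_n$. If $E_j$ is the generator of the action of the dilations $z_j\mapsto e^tz_j$, we thus have
$$
A_j^+c_l=A_j^-c_l=0,\qquad E_jc_l=m\,\delta_{jl}\,c_l.
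$$
Apply the $3n$ fields $A_j^+,A_j^-,E_j$ to the $3n$ functions $\beta_l^+,\beta_l^-,c_l$. By (\ref{dual}) the resulting matrix is block triangular, with determinant $m^nc_1\cdots c_n\not\equiv 0$. Hence $\dim M\ge 3n$, a contradiction. This proves (\ref{power}).

Now set
$$
h:=\tfrac12(\beta_2^++\beta_2^-),\qquad V:=A_1^++A_1^-.
$$
We claim that the holomorphic field $hV$ is complete. By (\ref{dual}) we have $Vh=0$, so the trajectory of $hV$ through a point $p$ is the trajectory of $h(p)V$ through $p$. If $p\in M^\circ$, it is defined for all time by Lemma \ref{compl}. If $p\notin M^\circ$, then $\beta_2^-(p)=\overline{\beta_2^+(p)}$ by (\ref{power}). In this case $h(p)$ is real, and by (\ref{gen}) the field $h(p)V$ generates a group of translations. This proves the claim.

Let $\Phi$ be the time-one map of $hV$. Every $\rho(T_a)$ preserves $V$, and $h(T_ap)=h(p)+\operatorname{Re}a_2$ by (\ref{bary}). Hence $\Phi$ commutes with $\rho(T_a)$ if $\operatorname{Re}a_2=0$. Finally, $\beta_1^+\circ\Phi-\beta_1^+=h$ is not constant, whereas $\beta_1^+\circ\rho(T_a)-\beta_1^+$ is constant for every $a$. \qed

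\section{A Characterization of $\CC^n$}

We can now prove the main result.

\begin{theorem}\label{main}\sl Let $n\ge 2$, and let $M$ be a complex manifold that either has dimension less than $3n$ or is holomorphically convex. Then $\Aut(M)$ and $\Aut(\CC^n)$ are isomorphic as abstract groups if and only if $M$ is biholomorphic to $\CC^n\times Z$, where $\OO(Z)=\CC$ and $\Aut(Z)$ is trivial.

In particular, if the two groups are isomorphic and either $\dim M\le n$ or $M$ is Stein, then $M$ is biholomorphic to $\CC^n$.
\end{theorem}

\pf Let $\rho:\Aut(\CC^n)\to\Aut(M)$ be an abstract isomorphism. It is admissible by Proposition \ref{cont}. By Lemma \ref{cent}, an automorphism of $\CC^n$ that commutes with all $T_a$, $\operatorname{Re}a_2=0$, is a translation. Since $\rho$ is an isomorphism, we obtain:
\begin{quote}
$(**)$ {\sl An automorphism of $M$ that commutes with $\rho(T_a)$ whenever $\operatorname{Re}a_2=0$ is the image of a translation.}
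\end{quote}

Suppose that $\rho$ is mixed. If $\dim M<3n$, then Proposition \ref{low} contradicts $(**)$. If $M$ is holomorphically convex, we identify it with $\CC^{2n}\times Z$ as in Proposition \ref{convex}. The translation by $(a,0)$ with $a\ne 0$ then contradicts $(**)$.

Hence $\rho$ is pure. By Proposition \ref{pure} we can identify $M$ with $\CC^n\times Z$ so that $\rho$ maps the translations of $\CC^n$ onto the translations of the first factor. These commute with every map $(z,y)\mapsto(z+h(y),\varphi(y))$, where $h\in\OO(Z)^n$ and $\varphi\in\Aut(Z)$. By $(**)$, every such $h$ is constant and every such $\varphi$ is the identity. If $\dim M\le n$ or $M$ is Stein, then $Z$ must be a point.

Conversely, let $\OO(Z)=\CC$, let $\Aut(Z)$ be trivial, and let $F\in\Aut(\CC^n\times Z)$. The $\CC^n$-components of $F$ and $F^{-1}$ do not depend on $y\in Z$, so $F(z,y)=(g(z),\varphi_z(y))$ with $g\in\Aut(\CC^n)$ and $\varphi_z\in\Aut(Z)$. Thus $\varphi_z=\hbox{id}$, and $\Aut(\CC^n\times Z)=\Aut(\CC^n)$. \qed

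\begin{remark}\label{sharp}\rm Example \ref{exotic} shows that the theorem fails in dimension $3n$, even for topological isomorphisms and holomorphically separable manifolds. The bound $\dim M\le n$ in the last assertion cannot be raised either: as in \cite{CRX}, one can take for $Z$ a compact Riemann surface with no nontrivial automorphisms. The assumption $n\ge 2$ is also necessary, since every connected real Lie group, and in particular $\Aut(\CC)$, is the automorphism group of a hyperbolic Stein manifold \cite{W}.
\end{remark}

\begin{remark}\rm In low dimensions $\rho$ need not be onto. Suppose that a closed subgroup of $\Aut(M)$ is abstractly isomorphic to $\Aut(\CC^n)$. Such a subgroup is Polish, so Proposition \ref{cont} yields an admissible homomorphism. If $\dim M<2n$, this homomorphism is pure, and $M$ is biholomorphic to a product $\CC^n\times Z$. If $\dim M\le n$, then $M$ is biholomorphic to $\CC^n$. We do not know whether the word ``closed'' can be omitted.
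\end{remark}

\section{A Characterization of $\CC^n\times Y$}

Let $\overline Y$ denote the manifold $Y$ with the conjugate complex structure. The manifolds $\CC^n\times Y$ and $\CC^n\times\overline Y$ have isomorphic automorphism groups. We show that among Stein manifolds this is the only ambiguity.

\begin{theorem}\label{cyl}\sl Let $n\ge 2$, and let $M$ and $Y$ be Stein manifolds of arbitrary dimensions. If $\Aut(M)$ and $\Aut(\CC^n\times Y)$ are isomorphic as abstract groups, then $M$ is biholomorphic to $\CC^n\times Y$ or to $\CC^n\times\overline Y$.
\end{theorem}

\pf Let $\rho:\Aut(\CC^n\times Y)\to\Aut(M)$ be an isomorphism. By Proposition \ref{cont}, its restriction to $\Aut(\CC^n)$ is admissible. By Propositions \ref{pure} and \ref{convex} we can identify $M$ with $\CC^m\times Z$, where $Z$ is Stein and one of the following holds: $m=n$ and $\rho(T_a)=T_a$; or $m=n$ and $\rho(T_a)=T_{\bar a}$; or $m=2n$ and $\rho(T_a)=T_{(a,\bar a)}$. Let $\mathcal C_Y$ and $\mathcal C_Z$ be the centralizers of the translations in $\Aut(\CC^n\times Y)$ and $\Aut(\CC^m\times Z)$. In each of the three cases Lemma \ref{cent} gives $\rho(\mathcal C_Y)=\mathcal C_Z$.

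We now recover $n$ and $\OO(Y)$ from the pair $\mathcal C_Y\subset\Aut(\CC^n\times Y)$. Let $\mathcal T_Y\cong\OO(Y)^n$ be the group of maps $(z,y)\mapsto(z+f(y),y)$. An automorphism $g$ that normalizes $\mathcal T_Y$ permutes its orbits $\CC^n\times\{y\}$ and conjugates translations on them to translations. Hence the normalizer consists of the maps
$$
g(z,y)=(L(y)z+h(y),\varphi(y)),\qquad L\in GL_n(\OO(Y)),\ h\in\OO(Y)^n,\ \varphi\in\Aut(Y).
$$
Conjugation by $g$ acts on $\mathcal T_Y$ as the additive operator $g^\sharp f:=(Lf)\circ\varphi^{-1}$. We observe that
\begin{equation}
(g^\sharp-1)^2=0\quad\hbox{implies}\quad\varphi=\hbox{id}.\label{unip}
\end{equation}
Indeed, suppose that $y_1:=\varphi^{-1}(y)\ne y$. Then also $y_1\ne\varphi^{-2}(y)$. Choose $f$ that vanishes at $y$ and $\varphi^{-2}(y)$ but not at $y_1$. The value of $(g^\sharp-1)^2f$ at $y$ is $-2L(y_1)f(y_1)\ne 0$.

If $g$ belongs to an Abelian normal subgroup of $\mathcal C_Y$, then so does each commutator $(g^\sharp-1)f$. Hence $(g^\sharp-1)^2=0$, and $g\in\mathcal T_Y$ by (\ref{unip}). Thus $\mathcal T_Y$ is the largest Abelian normal subgroup of $\mathcal C_Y$.

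Next, consider all operators $g^\sharp-1$ with square zero, where $g$ normalizes $\mathcal T_Y$. By (\ref{unip}) they are matrices over $\OO(Y)$. They include every matrix with a single nonzero entry lying off the diagonal. Since $n\ge 2$, the ring that they generate is the full matrix ring $\hbox{Mat}_n(\OO(Y))$.

The same statements hold for $\CC^m\times Z$. Therefore $\rho$ maps $\mathcal T_Y$ onto $\mathcal T_Z$ and induces a ring isomorphism $\hbox{Mat}_n(\OO(Y))\to\hbox{Mat}_m(\OO(Z))$. As $\OO(Y)$ and $\OO(Z)$ are integral domains, the largest nilpotency indices in these rings are $n$ and $m$, so $m=n$. Restricting to the centers, we obtain a ring isomorphism $\theta:\OO(Y)\to\OO(Z)$ such that
$$
\rho(hf)=\theta(h)\rho(f),\qquad h\in\OO(Y),\quad f\in\mathcal T_Y.
$$
Taking $h$ and $f$ constant, we see that $\theta$ is $\CC$-linear or antilinear according as $\rho(T_a)=T_a$ or $\rho(T_a)=T_{\bar a}$. Stein manifolds with isomorphic $\CC$-algebras of holomorphic functions are biholomorphic \cite{Fo}. Hence $Z$ is biholomorphic to $Y$ or to $\overline Y$. \qed

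In particular, for $k\ge 2$ the manifolds $\CC^k\times(\CC^*)^l$ and $\CC^k\times B^l$ considered in \cite{KS} and \cite{BKS} are determined by their abstract automorphism groups among Stein manifolds of all dimensions.

\begin{thebibliography}{CRX}

\bibitem[AL]{AL} Anders\'en, E. and Lempert, L., On the group of holomorphic automorphisms of $\CC^n$, {\it Invent. Math.} 110(1992), 371--388.

\bibitem[BKS]{BKS} Byun, J., Kodama, A. and Shimizu, S., A group-theoretic characterization of the direct product of a ball and a Euclidean space, {\it Forum Math.} 18(2006), 983--1009.

\bibitem[CRX]{CRX} Cantat, S., Regeta, A. and Xie, J., Families of commuting automorphisms, and a characterization of the affine space, arXiv:1912.01567.

\bibitem[CK]{CK} Caruvana, C. and Kallman, R. R., An application of descriptive set theory to complex analysis, arXiv:2101.07386.

\bibitem[CM]{CM} Chen, L. and Mann, K., Structure theorems for actions of homeomorphism groups, arXiv:1902.05117.

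\bibitem[F1]{Fo} Forster, O., Zur Theorie der Steinschen Algebren und Moduln, {\it Math. Z.} 97(1967), 376--405.

\bibitem[F2]{Fc} Forstneri\v c, F., Actions of $(\RR,+)$ and $(\CC,+)$ on complex manifolds, {\it Math. Z.} 223(1996), 123--153.

\bibitem[I]{I} Isaev, A. V., Characterization of $\CC^n$ by its automorphism group, {\it Proc. Steklov Inst. Math.} 235(2001), 103--106.

\bibitem[IK]{IK} Isaev, A. V. and Kruzhilin, N. G., Effective actions of the unitary group on complex manifolds, {\it Canad. J. Math.} 54(2002), 1254--1279.

\bibitem[Ke]{Ke} Kechris, A. S., {\it Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[KS]{KS} Kodama, A. and Shimizu, S., A group-theoretic characterization of the space obtained by omitting the coordinate hyperplanes from the complex Euclidean space, {\it Osaka J. Math.} 41(2004), 85--95.

\bibitem[Kr]{Kr} Kraft, H., Automorphism groups of affine varieties and a characterization of affine $n$-space, arXiv:1501.06362.

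\bibitem[MZ]{MZ} Montgomery, D. and Zippin, L., {\it Topological Transformation Groups}, Interscience, 1955.

\bibitem[S]{S} Shiffman, B., On the removal of singularities of analytic sets, {\it Michigan Math. J.} 15(1968), 111--120.

\bibitem[W]{W} Winkelmann, J., Realizing connected Lie groups as automorphism groups of complex manifolds, {\it Comment. Math. Helv.} 79(2004), 285--299.

\end{thebibliography}

\end{document}
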